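\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\def\rr{\mathbb{R}}
\def\one{\mathbf{1}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}

\begin{document}

\title{On non-topological Chern--Simons vortices with prescribed fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-topological vortices in self-dual non-abelian Chern--Simons theories are governed by the planar system
\begin{equation*}
(P)_\beta\ \begin{cases}
-\Delta u_i=\sum_{j}K_{ij}e^{u_j}\big(1-\sum_l K_{jl}e^{u_l}\big)-4\pi\sum_{j=1}^{N_i}\delta_{p_{i,j}},\\
u_i(x)=-2\beta_i\log|x|+O(1)\ \text{ as } |x|\to\infty,\qquad i=1,\dots,n,
\end{cases}
\end{equation*}
where the vector $\beta$ fixes the fluxes. We study its solvability for \underline{prescribed} $\beta$ and \underline{arbitrary} vortex points, when $K$ is a competitive matrix of any rank.

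We prove a priori bounds for all $\beta$ outside a closed set which is locally contained in an algebraic hypersurface, and we show that the Leray--Schauder degree does not depend on the position of the vortex points. We compute the degree for every simple Lie algebra, where it is an alternating sum over the Weyl group, and for every competitive matrix of rank two. In all these cases it is non-zero on an explicit set of infinite volume. For $SU(3)$ this set is exactly the region in which Choe, Kim and Lin found radial solutions.

The proof rests on a blow-up analysis at infinity which needs no classification of the bubbles.
\end{abstract}

\section{Introduction}

Self-dual Chern--Simons gauge theories have several vacua, and each vacuum supports its own class of vortices. After a standard ansatz, the self-dual equations become a planar elliptic system with exponential nonlinearities and Dirac measures at the vortex points. In Dunne's model \cite{dunne} the coupling matrix of this system is the Cartan matrix of the gauge group. In the supersymmetric models of \cite{gud,lmms} it is a $2\times2$ matrix which depends on the coupling constants.

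Topological vortices were obtained by Yang \cite{y} for any choice of the vortex points, and their fluxes are quantised. The fluxes of \underline{non-topological} vortices, whose Higgs field vanishes at infinity, vary continuously. For them the natural problem is to decide which fluxes occur once the vortex points are given.

For the abelian equation, Chae and Imanuvilov \cite{ci} constructed solutions by perturbing the Liouville equation, and Chan, Fu and Lin \cite{cfl} described the radial ones. Choe, Kim and Lin \cite{ckl1} then moved all the vortex points to the origin by a homotopy, and used degree theory to reach every flux above the Liouville value, with finitely many exceptions.

In the non-abelian case, prescribed fluxes have been treated under radial symmetry. Huang and Lin \cite{hl} found necessary conditions for $SU(3)$. Choe, Kim and Lin \cite{ckl2} proved existence in an explicit unbounded polygon, and Chen and Lin \cite{chl} extended this to a class of competitive matrices of rank two. Without symmetry, the available constructions are perturbative. Ao, Lin and Wei \cite{alw1,alw2} obtained fluxes close to the Toda value for groups of rank two, under conditions on the vortex points. Kuo, Lee and Lin \cite{kll} obtained fluxes close to one side of the polygon of \cite{ckl2}, under a non-degeneracy assumption. To prepare such constructions for non-integrable matrices, Poliakovsky and Tarantello \cite{pt} investigated the fluxes of radial solutions of the limiting Liouville system.

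In \cite{kll} a program was started to solve the $SU(3)$ problem with prescribed fluxes by degree theory. The obstacle is the a priori estimate. The components may escape to infinity at different scales and in different places. The masses of Chern--Simons bubbles are not quantised, and for a general matrix neither are those of Liouville bubbles. So the quantisation results which underlie degree counting for Toda systems on compact surfaces (see \cite{lwz}, and \cite{llwyz1,llwyz2} for recent degree formulae) are not available.

The purpose of this paper is to carry out that program, for competitive matrices of any rank. We describe a blow-up sequence only on the logarithmic scale. There it converges to a finite tree with masses at its vertices. The relations among these masses say that their sum is a \underline{critical value} of a linear map on an algebraic set, and Sard's theorem confines it to a hypersurface. Away from these hypersurfaces, we deform the problem to the radial Liouville system in the exterior of a disc, whose degree can be computed.

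The precise statements are given in the next section.

\section{Preliminaries and Statement of the Main Results}

We scale the Chern--Simons coupling constant to one. For $u=(u_1,\dots,u_n)$ we write $e^u=(e^{u_1},\dots,e^{u_n})$ and
\[
F_i(u)=e^{u_i}\big(1-(Ke^u)_i\big).
\]
Inequalities between vectors are meant componentwise, $e_i$ is the $i$-th coordinate vector, and $\one=(1,\dots,1)$. Given points $p_{i,j}\in\rr^2$, $j=1,\dots,N_i$, not necessarily distinct, and a vector $\beta>\one$, we consider:
\begin{equation*}
(P)_\beta\ \begin{cases}
-\Delta u_i=(KF(u))_i-4\pi\sum_{j=1}^{N_i}\delta_{p_{i,j}}\quad\text{in }\rr^2,\\
u_i(x)=-2\beta_i\log|x|+O(1)\quad\text{as }|x|\to\infty.
\end{cases}
\end{equation*}
Throughout the paper $N=(N_1,\dots,N_n)\neq0$, and $K$ is \underline{competitive} in the following sense:
\begin{equation}\label{H}
\begin{split}
&K=SD,\text{ where $D$ is a positive diagonal matrix and $S$ is symmetric,}\\
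&\text{positive definite and irreducible, with } S_{ij}\le0\text{ for }i\ne j.
\end{split}
\end{equation}
This holds for the Cartan matrix of every simple Lie algebra. It also holds for every $2\times2$ matrix with positive diagonal, negative off-diagonal entries and positive determinant. The latter class contains the matrices of \cite{gud,lmms} in the competitive regime, for instance Gudnason's matrix
\begin{equation}\label{gud}
K=\frac12\begin{pmatrix}1+k&1-k\\1-k&1+k\end{pmatrix},\qquad k>1 .
\end{equation}
Adding $\log D_{ii}$ to $u_i$ replaces $K$ by $S$ and leaves $\beta$ unchanged. So \underline{we assume that $K$ is symmetric}, and we set
\[
\langle y,z\rangle=y\cdot K^{-1}z,\qquad \|y\|^2=\langle y,y\rangle .
\]
Recall that, by \eqref{H}, the inverse of each principal submatrix $K_I$ has non-negative entries. We put
\begin{equation}\label{ab}
a=N+\one,\qquad b=\beta-\one,\qquad \sigma=2K^{-1}(a+b)>0 .
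\end{equation}
Every solution of $(P)_\beta$ satisfies $\frac1{2\pi}\int_{\rr^2}F(u)=\sigma$. Thus to prescribe $\beta$ is to prescribe the fluxes.

The results closest to ours are the following.

\begin{theo}[\cite{ckl1,ckl2}]\label{known}
(i) If $n=1$, then $(P)_\beta$ is solvable for any vortex points, provided that $\beta>N+2$ and $\beta\ne N\frac{k+1}{k-1}$ for $k=2,\dots,N$.

(ii) If $K$ is the Cartan matrix of $SU(3)$ and all the vortex points are at the origin, then $(P)_\beta$ has a radial solution for every $\beta>\one$ in the polygon $S_N$ defined by
\begin{equation}\label{SN}
\begin{gathered}
-2N_1-N_2-3<\beta_2-\beta_1<N_1+2N_2+3,\\
2\beta_1+\beta_2>N_1+2N_2+6,\qquad \beta_1+2\beta_2>2N_1+N_2+6 .
\end{gathered}
\end{equation}
\end{theo}

To define the degree, let $X$ be the Banach space of continuous maps $v:\rr^2\cup\{\infty\}\to\rr^n$, and write $u=u^0+v$ with
\[
u^0_i(x)=2\sum_{j=1}^{N_i}\log|x-p_{i,j}|-(N_i+\beta_i)\log(1+|x|^2).
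\]
With the vector measure $d\mu=\frac1{2\pi}F(u^0+v)\,dy$, we set
\begin{equation}\label{T}
\T(v)(x)=v(\infty)+\sigma-\mu(\rr^2)+K\int_{\rr^2}\log\frac{\sqrt{1+|x|^2}}{|x-y|}\,d\mu(y).
\end{equation}
Since $\beta>\one$, the density of $\mu$ is $O((1+|y|)^{-2-\delta})$ for some $\delta>0$, uniformly on bounded subsets of $X$. Hence the last integral tends to zero uniformly as $|x|\to\infty$, and $\T:X\to X$ is compact. It depends continuously on $\beta$ and on the vortex points. By Liouville's theorem for harmonic functions, its fixed points correspond exactly to the solutions of $(P)_\beta$.

Our first result is the a priori estimate.

\begin{theo}\label{teoA}
There is a relatively closed set $\Gamma\subset(1,\infty)^n$, depending only on $K$ and $N$, with the following properties.

(i) Every bounded subset of $\Gamma$ lies in the zero set of a non-trivial polynomial.

(ii) If $\beta$ varies in a compact subset of $(1,\infty)^n\setminus\Gamma$ and the vortex points vary in a bounded set, then all the solutions of $(P)_\beta$ satisfy $\|u-u^0\|_{\infty}\le C$.
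\end{theo}

In particular $\Gamma$ is nowhere dense and has measure zero. It is given by an algebraic construction at the beginning of Section 4. For $\beta\notin\Gamma$ we denote by $d(\beta)$ the Leray--Schauder degree of $I-\T$ on a large ball of $X$. It is locally constant in $\beta$.

To compute it we use the system
\begin{equation}\label{lat}
\ddot w=-Ke^w,
\end{equation}
which is the radial Liouville system of \cite{pt} written in the variable $t=\log|x|$. For $b>0$ and $\ell\in\rr^n$ it has a unique solution $w_\ell$ with $w_\ell(t)=\ell-2tb+o(1)$ as $t\to+\infty$ (Lemma \ref{lemlat}). We set
\[
M_b(\ell)=\int_0^\infty e^{w_\ell(t)}\,dt .
\]

\begin{theo}\label{teoB}
Let $\beta\notin\Gamma$. Then $M_b^{-1}(\sigma)$ is compact and, wherever the vortex points are,
\[
d(\beta)=\deg(M_b,\rr^n,\sigma).
\]
If this number is not zero, then $(P)_\beta$ is solvable for every configuration of vortex points.
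\end{theo}

For a Cartan matrix, the Weyl group $\W$ acts on $\rr^n$ through the reflections $s_iy=y-\frac{2y_i}{K_{ii}}Ke_i$. Neither these reflections nor the signs of the components of $K^{-1}y$ change when $K$ is multiplied on the right by a positive diagonal matrix.

\begin{theo}\label{teoC}
Let $K$ be the Cartan matrix of a simple Lie algebra. If $\beta\notin\Gamma$ and none of the vectors $K^{-1}(a+gb)$, $g\in\W$, has a zero component, then
\begin{equation}\label{weyl}
d(\beta)=\sum_{g\in\W:\ K^{-1}(a+gb)>0}\det g .
\end{equation}
The set of those $\beta>\one$ for which this sum is not zero has infinite volume. The sum equals $\pm1$ on the non-empty open polyhedron defined by the following condition: for each $j$, the smallest of the values $(K^{-1}(a+gb))_j$, $g\in\W$, is negative, and all the other values are positive.
\end{theo}

\begin{coro}\label{su3}
For $SU(3)$ and $\beta\notin\Gamma$, we have $d(\beta)=-1$ if $\beta\in S_N$, and $d(\beta)=0$ if $\beta\notin\overline{S_N}$. Hence $(P)_\beta$ is solvable for every $\beta\in S_N\setminus\Gamma$ and \underline{every} configuration of vortex points.
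\end{coro}

In rank two we do not need integrability. Define $\theta\in(0,\frac\pi2)$ by $\cos\theta=|K_{12}|/\sqrt{K_{11}K_{22}}$. For \eqref{gud} this is the parameter $\tau=\frac{k-1}{k+1}$ of \cite{pt}. Each $y>0$ has a polar angle $\phi(y)\in(0,\theta)$, given by
\[
y_1=\sqrt{K_{11}}\,\|y\|\sin\phi(y),\qquad y_2=\sqrt{K_{22}}\,\|y\|\sin(\theta-\phi(y)).
\]
When $\kappa:=\|a\|/\|b\|<1$, we put
\begin{equation}\label{phi12}
\begin{split}
\phi_1&=\operatorname{dist}\Big(\frac\pi2+\arcsin\big(\kappa\cos\phi(a)\big),\,2\theta\mathbb Z\Big),\\
\phi_2&=\theta-\operatorname{dist}\Big(\frac\pi2+\arcsin\big(\kappa\cos(\theta-\phi(a))\big),\,2\theta\mathbb Z\Big).
\end{split}
\end{equation}

\begin{theo}\label{teoD}
Let $n=2$ and $\beta\notin\Gamma$. If $\|b\|>\|a\|$ and $\phi(b)$ lies strictly between $\phi_1$ and $\phi_2$, then $d(\beta)=\pm1$, and $(P)_\beta$ is solvable for every configuration of vortex points. If $\|b\|\le\|a\|$, or if $\phi(b)$ lies outside the closed interval with end points $\phi_1,\phi_2$, then $d(\beta)=0$.

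The first region contains a half-strip if $\pi/\theta$ is an odd integer, and an infinite sector otherwise. If $\pi/\theta$ is an even integer, as for $B_2$ and $G_2$, it contains every $\beta$ with $\min\{\beta_1,\beta_2\}$ large enough.
\end{theo}

For example, for the Cartan matrix $\left(\begin{smallmatrix}2&-1\\-2&2\end{smallmatrix}\right)$ we reach every $\beta\notin\Gamma$ with $\beta_1>N_1+N_2+3$ and $\beta_2>2N_1+N_2+4$.

\begin{remark}\rm
The ellipse $\|b\|=\|a\|$ is the Pohozaev ellipse of \cite{pt}. The angles \eqref{phi12} come from successive reflections in a wedge of opening $\theta$. When at most three reflections occur, their limits as $\kappa\to1$ give the end points of the arc of Liouville fluxes found in \cite{pt}. For larger $\tau$ further reflections occur, and our end points differ from those stated in the preprint version of that paper. No result of \cite{pt} is used below.
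\end{remark}

\begin{remark}\rm
As in Theorem \ref{known} (i), the exceptional values are left open: we do not decide solvability for $\beta\in\Gamma$. Nor do we claim non-existence where $d(\beta)=0$. For matrices of rank at least three which are not of Cartan type, we do not evaluate the Brouwer degree in Theorem \ref{teoB}.
\end{remark}

\section{Some Useful Facts}

We treat $(P)_\beta$ together with the deformations needed for Theorem \ref{teoB}. For $r_0,\gamma\in[0,1]$, let $\T^{r_0,\gamma}$ be the map \eqref{T} with $F$ replaced by
\[
F_i=\chi_{\{|x|>r_0\}}\,e^{u_i}\big(1-\gamma(Ke^u)_i\big).
\]
We call $u=u^0+v$ \underline{admissible} if $v$ is a fixed point of $\T^{r_0,\gamma}$ and one of the following holds:
\begin{itemize}
\item[(A)] $r_0=0$ and $\gamma=1$, so that $u$ solves $(P)_\beta$;
\item[(B)] all the vortex points are at the origin, $u$ is radial, and $\gamma=1$ or $r_0=1$.
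\end{itemize}
We assume that $|p_{i,j}|\le R_0$ and that $\beta$ lies in a compact subset of $(1,\infty)^n$. Unless stated otherwise, constants depend only on these data, on $K$ and on $N$. With $\ell=v(\infty)$, an admissible $u$ satisfies
\begin{equation}\label{rep}
u_i(x)=\ell_i+2\sum_j\log|x-p_{i,j}|-\sum_jK_{ij}\int\log|x-y|\,d\mu_j(y),\qquad \mu(\rr^2)=\sigma .
\end{equation}
We set
\[
\rho=\sum_ie^{u_i},\qquad q=e^u\cdot Ke^u,\qquad V=\rho-\frac\gamma2\,q .
\]
For $|x|>r_0$ we have $F_i=\partial V/\partial u_i$ and $2V=\rho+\sum_iF_i$.

\begin{lemma}\label{lembasic}
Every admissible $u$ satisfies $\rho\le C$ and $\int_{\rr^2}\rho\le C$. In particular $|F_i|\le Ce^{u_i}$.
\end{lemma}

\begin{proof}
The functions $e^{u_i}$ belong to $W^{2,p}_{loc}$ for all $p<\infty$, and $\Delta e^{u_i}\ge e^{u_i}\Delta u_i$ away from the vortex points. Hence
\begin{equation}\label{subs}
\Delta\rho\ge-Ke^u\cdot F .
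\end{equation}
Let $\gamma=1$, put $y=Ke^u$, and consider a maximum point of $\rho$. In case (B), $\rho$ is non-decreasing on $[0,r_0]$, so we may take this point in $\{|x|\ge r_0\}$ and compute second derivatives from outside. At that point \eqref{subs} gives $\sum_je^{u_j}y_j^2\le q$. By the Cauchy--Schwarz inequality, $q^2\le\rho\sum_je^{u_j}y_j^2\le\rho q$. Since $q\ge\rho^2/C$, we get $\rho\le C$.

In case (A) we integrate the identity $x\cdot\nabla V=\sum_iF_i\,x\cdot\nabla u_i$, insert \eqref{rep}, and symmetrise the double integral. This gives
\[
\frac1\pi\int_{\rr^2}V=\frac12\sigma\cdot K\sigma-2N\cdot\sigma-2\sum_{i,j}\int\frac{p_{i,j}\cdot(x-p_{i,j})}{|x-p_{i,j}|^2}\,d\mu_i(x).
\]
As $|F|\le C\rho\le C$, the last sum is bounded by $C(\int\rho)^{1/2}$. Since $2V=\rho+\sum_iF_i$, we obtain $\int\rho\le C+C(\int\rho)^{1/2}$, as needed.

In case (B), let $E(r)=\frac12\|u'\|^2+V$ for $r>r_0$. Then $E'=-\|u'\|^2/r$ and $E(\infty)=0$, so $E\ge0$. Moreover $(r^2E)'=2rV$, and $r^2E\to2\|\beta\|^2$ at infinity. Therefore
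\[
\int_{r_0}^\infty\rho\,r\,dr+\one\cdot\sigma=2\int_{r_0}^\infty V\,r\,dr\le2\|\beta\|^2 .
\]
Since $\int_{r_0}^\infty(\rho-\gamma q)\,r\,dr=\one\cdot\sigma$, the integral of $\gamma q$ over $\{|x|>r_0\}$ is bounded too, and so is that of $|F|$. Hence $|ru'|\le C$. If $r_0=1$, the two bounds together give $r^2\rho\le C$ for $r\ge1$. The disc $\{|x|\le r_0\}$ is covered by the monotonicity of $\rho$ there.
\end{proof}

Let $\bar u(x,r)$ be the mean value of $u$ on $\partial B_r(x)$. It is obtained from \eqref{rep} by replacing each distance from $x$ by its maximum with $r$.

\begin{lemma}\label{lemmean}
Let $u$ be admissible, and let $N_i(x,r)$ count the points $p_{i,j}$ in $B_r(x)$. Then:
\begin{itemize}
\item[(i)] $r\partial_r\bar u(x,r)=2N(x,r)-K\mu(B_r(x))$, and $|\bar u(x,r)-\bar u(x',r)|\le C\log(1+|x-x'|/r)$;
\item[(ii)] $\bar u_i(x,r)+2\log r\le C$;
\item[(iii)] if $\rho\le Ar^{-2}$ in $B_r(x)$, then $u_i(x)\le\bar u_i(x,r)+CA$;
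\item[(iv)] there is $\varepsilon_0>0$ such that $\int_{B_r(x)}\rho\le\varepsilon_0$ implies $\rho(x)\le Cr^{-2}\int_{B_r(x)}\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from the formula for $\bar u$ and Lemma \ref{lembasic}. By Jensen's inequality $\int_r^{2r}e^{\bar u_i(x,t)}t\,dt\le C$, and with (i) this gives (ii). By \eqref{subs} we have $\Delta\rho\ge-C\rho^2$, and (iv) is Heinz's mean value inequality for such functions \cite[Section 4.3]{ms}. Its proof uses only the mean value property of subharmonic functions, so it applies in $W^{2,p}_{loc}$.
\end{proof}

Next we turn to \eqref{lat}. It conserves the energy $\frac12\|\dot w\|^2+\sum_ie^{w_i}$, so its solutions are global.

\begin{lemma}\label{lemlat}
For every solution of \eqref{lat} there are $\ell\in\rr^n$ and $b>0$ such that $\dot w\to-2b$ and $w(t)=\ell-2tb+o(1)$ as $t\to+\infty$. The map $(w(0),\dot w(0))\mapsto(\ell,b)$ is a homeomorphism of $\rr^{2n}$ onto $\rr^n\times(0,\infty)^n$.
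\end{lemma}

\begin{proof}
The vector $K^{-1}\dot w$ is bounded and decreasing. Hence $e^w$ is integrable, $\dot w$ has a limit $-2b\le0$, and $w_i\to-\infty$ for all $i$. Suppose that $I=\{i:b_i=0\}$ is not empty. Then
\[
\dot w_I(t)=K_I\int_t^\infty e^{w_I}+O(e^{-\delta t})\quad\text{for some }\delta>0 .
\]
With $z=K_I^{-1}\one>0$, it follows that $z\cdot w_I$ is bounded below, a contradiction. So $b>0$, and for some $\ell$,
\begin{equation}\label{volt}
w(t)=\ell-2tb-K\int_t^\infty(t'-t)\,e^{w(t')}\,dt' .
\end{equation}
Conversely, given $(\ell,b)$, the contraction principle yields a unique solution of \eqref{volt} for large $t$ with $w+2tb$ bounded, and it depends continuously on $(\ell,b)$. Thus $(\ell,b)\mapsto(w(0),\dot w(0))$ is a continuous bijection, and invariance of domain completes the proof.
\end{proof}

On the logarithmic scale the exponentials will act as hard walls. We need the following version of Sinai's bound \cite{sinai} on the number of reflections of a billiard in a polyhedral cone.

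\begin{lemma}\label{lembil}
Let $K$ be symmetric and positive definite, and let $U\le0$ be a Lipschitz map from an open interval to $\rr^n$. Assume that $U''=-Km$, where each $m_i$ is a non-negative measure supported in $\{U_i=0\}$, and that $\|U'\|$ is a.e.\ equal to a constant $\omega$. Then $m$ is supported on a finite set, whose cardinality is bounded in terms of $K$ only.
\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume $\omega>0$. Since $U\cdot m=0$, we have $(\|U\|^2)''=2\omega^2$. Hence
\begin{equation}\label{quad}
\|U(h)\|^2=\omega^2(h-h_0)^2+\delta^2,
\end{equation}
where the constant term is non-negative because $|\langle U,U'\rangle|\le\omega\|U\|$. If $\delta=0$, equality holds there. Then $U$ moves along a ray on each side of $h_0$, and $m$ is supported at $h_0$.

If $\delta>0$, the curve $U/\|U\|$ has speed $\omega\delta/\|U\|^2$, so its length is at most $\pi$. The walls $\{y_i=0\}$ have no common point on the unit sphere. Hence we can cut the interval into a bounded number of pieces, on each of which some $m_i$ vanishes. On such a piece let $I=\{j:j\ne i\}$. The component of $U'$ orthogonal to the vectors $Ke_j$, $j\in I$, is constant. The remaining component has squared norm $U_I'\cdot K_I^{-1}U_I'$, which is therefore constant too. So the induction hypothesis applies to $U_I$ and $K_I$.
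\end{proof}

Finally we recall a classical property of the degree.

\begin{theo}[see \cite{iv}]\label{circle}
Let the circle act orthogonally on a finite dimensional space $E$, with fixed subspace $E_0$. Let $\Omega\subset E$ be bounded, open and invariant, and let $f:\overline\Omega\to E$ be continuous, equivariant and non-zero on $\partial\Omega$. Then $\deg(f,\Omega,0)=\deg(f|_{E_0},\Omega\cap E_0,0)$.
\end{theo}

Indeed, after an equivariant perturbation the zeros in $E_0$ are non-degenerate. They have the same index in $E$ and in $E_0$, since the differential is complex linear on $E_0^\perp$. The subgroup $\mathbb Z_p$ acts freely on $E\setminus E_0$ for every large prime $p$, so the total index of the other zeros is divisible by all such primes.

\section{Proof of the Main Results}

We begin with the definition of $\Gamma$. Consider a finite rooted tree, ordered so that the root is the largest vertex, and denote by $\eta\vee\zeta$ the least upper bound of two vertices. A \underline{marking} consists of a minimal vertex $o$, a set $\mathcal V^+$ of vertices, and a set $I_\xi\subset\{1,\dots,n\}$ for each vertex $\xi$. For a family $m=(m_\xi)$ of vectors in $\rr^n$ we put
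\begin{equation}\label{P}
\mathcal P_\xi(m)=\sum_{\eta\vee\zeta=\xi}m_\eta\cdot Km_\zeta-4\,\one\cdot m_\xi-4\sum_{\eta\vee o=\xi}N\cdot m_\eta,
\end{equation}
where the first sum is over ordered pairs. To the marked tree $\mathfrak t$ we associate the algebraic set
\[
Z_{\mathfrak t}=\{m:\ m_{\xi,i}=0\text{ for }i\notin I_\xi,\ \ \mathcal P_\xi(m)=0\text{ for }\xi\in\mathcal V^+\}.
\]
Fix a partition of $Z_{\mathfrak t}$ into finitely many smooth semialgebraic manifolds. Let $C_{\mathfrak t}\subset\rr^n$ be the closure of the set of critical values of the map $m\mapsto\sum_\xi m_\xi$ restricted to these manifolds. By the semialgebraic Sard theorem \cite{bcr}, $C_{\mathfrak t}$ is semialgebraic of dimension less than $n$. Hence it lies in the zero set of a non-trivial polynomial. With $\sigma$ given by \eqref{ab}, we define
\[
\Gamma=\{\beta>\one:\ \sigma\in C_{\mathfrak t}\text{ for some $\mathfrak t$ with at most $C_K(1+|\sigma|)$ vertices}\},
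\]
where $C_K$ is the constant in Claim 4 below. Only finitely many trees are involved when $\beta$ is bounded. So $\Gamma$ is relatively closed and satisfies part (i) of Theorem \ref{teoA}. Part (ii) is contained in the following.

\begin{prop}\label{comp}
Let $u^k$ be admissible, with vortex points in a fixed disc and exponents $\beta^k\to\beta\in(1,\infty)^n\setminus\Gamma$. Then the corresponding sequence $v^k$ is bounded in $X$.
\end{prop}

\begin{proof}
It suffices to find a bounded subsequence. We pass to subsequences freely, and we often omit the index $k$. Let $b_*=\inf_{k,i}b_i^k>0$. We fix a small $\varepsilon\in(0,\varepsilon_0]$, and let $R=R_k$ be the least number such that
\[
R\ge2R_0+2\qquad\text{and}\qquad\int_{|x|>R}\rho\le\varepsilon .
\]

\textbf{Claim 1.} \emph{For $|x|\ge4R$ and $r\ge R$ we have}
\begin{equation}\label{tail}
|x|^2\rho(x)\le C(|x|/R)^{-b_*},\qquad \bar u(0,r)=\ell-2\beta^k\log r+O(1).
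\end{equation}
\emph{If $R_k$ is bounded, then so is $v^k$.}

By Lemma \ref{lemmean} (iv), $|x|^2\rho\le C$ for $|x|\ge2R$. Parts (i) and (iii) of that lemma then give $u_i(x)\le\bar u_i(0,|x|)+C$ for $|x|\ge4R$. For $r\ge R$ and $\varepsilon$ small,
\[
r\partial_r\bar u(0,r)=-2\beta^k+K\mu(\{|y|>r\})\le-(2+b_*)\one .
\]
Together with Lemma \ref{lemmean} (ii), this proves the first estimate. The second follows from it, since
\[
\bar u(0,r)=\ell-2\beta^k\log r-K\int\log^+(|y|/r)\,d\mu(y).
\]
If $R$ is bounded, \eqref{tail} and \eqref{T} give $v=\ell+O(1)$. We have $\ell_i\le C$ by Lemma \ref{lemmean} (ii). Also $\sigma_i\le C\int e^{u_i}\le Ce^{\ell_i}$, so $\ell_i\ge-C$. This proves the claim.

\medskip
From now on we assume that $T:=\log R\to\infty$, so that $\int_{|x|>R}\rho=\varepsilon$, and we show that $\beta\in\Gamma$. The next step is a form of the selection process of \cite{lwz}.

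\medskip
\textbf{Claim 2.} \emph{There is a bounded number of points $x_0=0,x_1,\dots,x_L$ in $\overline B_{4R}$ such that $D(x)=\min_l|x-x_l|$ satisfies $D^2\rho\le C$. If $x_l$ is a point nearest to $x$, then}
\begin{equation}\label{pw}
u_i(x)\le\bar u_i\big(x_l,\max\{D(x),1\}\big)+C .
\end{equation}

By Lemma \ref{lemmean} (iv), $\int_{\rr^2}\rho>\varepsilon_0$, since otherwise $\rho\equiv0$. Define $r(x)$ by $\int_{B_{r(x)}(x)}\rho=\varepsilon_0$. This function is continuous, it tends to infinity with $|x|$, and $\rho\le Cr^{-2}$. We choose $x_1,x_2,\dots$ successively, each time minimising $r(x)$ among the points whose disc $B_{r(x)}(x)$ is disjoint from the discs already chosen. The process stops after at most $C/\varepsilon_0$ steps. For any $x$, the first chosen disc which meets $B_{r(x)}(x)$ has radius at most $r(x)$. So its centre is within $2r(x)$ of $x$, and $D^2\rho\le C$.

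We add $x_0=0$ and discard the points outside $\overline B_{4R}$. The latter step does not change $D$ on $B_{2R}$, while outside $B_{2R}$ we have $D^2\rho\le|x|^2\rho\le C$. Finally, \eqref{pw} follows from Lemma \ref{lemmean} (i) and (iii), with $r=D(x)/2$ if $D(x)\ge1$ and with $r=1$ otherwise. This proves the claim.

\medskip
\emph{The limit tree.} We may assume that $L$ is fixed and that the limits
\[
h_{ll'}=\lim T^{-1}\log^+|x_l-x_{l'}|\in[0,1]
\]
exist. They satisfy $h_{ll''}\le\max\{h_{ll'},h_{l'l''}\}$. We glue the half-lines $\{l\}\times[0,\infty)$ by identifying $(l,h)$ with $(l',h)$ for $h\ge h_{ll'}$. The result is a tree $Y$, which consists of a single ray above height $1$. We write $h(\xi)$ for the height of $\xi\in Y$, and $\eta\le\xi$ if $\xi$ lies on the upward ray from $\eta$. The lowest point above $\xi$ and $\eta$ is $\xi\vee\eta$, and $o=(0,0)$. To $\xi=(l,h)$ we associate the disc $B_\xi$ with centre $x_l$ and radius $e^{hT}$, taking $l=0$ whenever $\xi\ge o$.

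Consider the functions
\[
U^k_l(h)=T^{-1}\bar u(x_l,e^{hT})+2h\one,\qquad h\ge0 .
\]
By Lemma \ref{lemmean} they are uniformly Lipschitz, and their components are at most $C/T$. By \eqref{tail},
\[
U^k_l(h)=\ell/T-2hb^k+O(1/T)\quad\text{for }h\ge1 .
\]
Send each $x\in\rr^2$ to $(l,T^{-1}\log^+D(x))$, where $l$ is the least index of a point nearest to $x$. Let $\nu^k$ and $m^k$ be the images of the measures $\frac1{2\pi}e^u\,dx$ and $\mu$. Then $|m^k_i|\le C\nu_i^k$, and \eqref{pw} gives
\begin{equation}\label{nu}
\nu^k_i\le C\,e^{TU^k_{l,i}(h)}\,(\delta_0+T\,dh)\quad\text{on }\{l\}\times[0,\infty).
\end{equation}
Since $m_i^k$ has total mass tending to $\sigma_i>0$, \eqref{nu} excludes that $\ell_i/T\to-\infty$. It also shows that the measures are tight. So we may assume that
\[
\ell/T\to c\in\rr^n,\qquad U_l^k\to U_l\ \text{ locally uniformly},\qquad\nu^k\rightharpoonup\nu,\qquad m^k\rightharpoonup m .
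\]
By Lemma \ref{lemmean} (i), the functions $U_l$ define a single map $U$ on $Y$. We also regard $\nu$ and $m$ as measures on $Y$. We have
\begin{equation}\label{compl}
U\le0,\qquad|m_i|\le C\nu_i,\qquad\operatorname{supp}\nu_i\subset\{U_i=0\},\qquad m(Y)=\sigma,
\end{equation}
and $U=c-2hb$ for $h\ge1$. Since $\rho\le CD^{-2}$, we have $m=\nu\ge0$ at positive heights. For large $k$, the region $\{|x|>R\}$ is sent to points $\xi$ with $h(\xi\vee o)\ge\frac12$. Hence
\begin{equation}\label{nontriv}
\nu\text{ is not concentrated at }o .
\end{equation}

For $\xi\in Y$ we set $N(\xi)=N$ if $\xi\ge o$, and $N(\xi)=0$ otherwise. We also set
\[
a(\xi)=N(\xi)+\one,\qquad\sigma(\xi)=m(\{\eta\le\xi\}),\qquad Q(\xi)=\sigma(\xi)\cdot\big(K\sigma(\xi)-4a(\xi)\big).
\]
We call $h>0$ \emph{regular} if it differs from all the $h_{ll'}$ and $\nu$ gives no mass to the points of height $h$. All but countably many heights are regular. If $h(\xi)$ is regular, then $\mu(B_\xi)\to\sigma(\xi)$, and for large $k$ the vortex points in $B_\xi$ are counted by $N(\xi)$. By Lemma \ref{lemmean} (i), the derivative of $U$ with respect to the height is
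\begin{equation}\label{slope}
U'(\xi)=2a(\xi)-K\sigma(\xi)\quad\text{a.e.},\qquad\text{so that}\quad\|U'\|^2=4\|a(\xi)\|^2+Q(\xi).
\end{equation}

\textbf{Claim 3.} \emph{Let $h<h'$ be regular, and let $h(\xi')=h'$. Then $Q(\xi')=\sum Q(\xi)$, where the sum is over the points $\xi\le\xi'$ of height $h$.}

For large $k$ the discs $B_\xi$ are disjoint and lie in $B_{\xi'}$. Let $\Omega=B_{\xi'}\setminus\bigcup B_\xi$. Outside $B_{R_0+1}$ the tensor
\[
\Theta_{jj'}=\langle\partial_ju,\partial_{j'}u\rangle-\delta_{jj'}\Big(\frac12\sum_{i=1}^2\|\partial_iu\|^2-V\Big),\qquad j,j'=1,2,
\]
is divergence free and has trace $2V$. For each of our discs, with centre $x_l$ and outer normal $\mathbf n$, put
\[
\Pi(\xi)=\int_{\partial B_\xi}\Theta(x-x_l)\cdot\mathbf n .
\]
If $\xi\not\ge o$, then $B_\xi$ does not meet $B_{R_0+1}$, so $\int_{\partial B_\xi}\Theta\mathbf n=0$ and the centre in $\Pi(\xi)$ may be replaced by any other point. If $\xi\ge o$, then $B_\xi$ and $B_{\xi'}$ are both centred at the origin. So the divergence theorem gives
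\begin{equation}\label{poh}
\Pi(\xi')-\sum\Pi(\xi)=2\int_\Omega V .
\end{equation}

Let $r$ be the radius of one of the discs. Since its height is regular, the integral of $\rho$ over $\{r/A<|x-x_l|<Ar\}$ tends to zero for every fixed $A$. By Lemma \ref{lemmean} (iv), $r^2\rho\to0$ uniformly on $\{r/2\le|x-x_l|\le2r\}$. Differentiating \eqref{rep}, we find
\[
r\nabla u=\big(2N(\xi)-K\sigma(\xi)\big)\otimes\mathbf n+o(1)\quad\text{on }\partial B_\xi .
\]
Hence
\[
\frac1{2\pi}\Pi(\xi)\to2\|N(\xi)\|^2-2N(\xi)\cdot\sigma(\xi)+\frac12\sigma(\xi)\cdot K\sigma(\xi),
\]
and likewise for $\xi'$. On $\Omega$ we have $\rho\to0$ uniformly, so $\frac1{2\pi}\int_\Omega V\to\one\cdot(\sigma(\xi')-\sum\sigma(\xi))$. Since $\|N(\xi')\|^2=\sum\|N(\xi)\|^2$, the claim follows from \eqref{poh}.

\medskip
\textbf{Claim 4.} \emph{The measure $m$ is a finite sum of atoms $m_\xi\ge0$, and it is not concentrated at $o$. The set $\mathcal V$ formed by $o$, the atoms and their least upper bounds has at most $C_K(1+|\sigma|)$ elements, where $C_K$ depends only on $K$.}

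Let $h(\xi)=0$ and $I=\{i:U_i(\xi)=0\}$. By \eqref{compl}, $m_{\xi,i}=\nu_i(\{\xi\})=0$ for $i\notin I$. For $i\in I$, the upward derivative of $U_i$ at $\xi$ is non-positive, and \eqref{slope} gives $(Km_\xi)_i\ge2$. Since $K_I^{-1}$ has non-negative entries, we obtain
\begin{equation}\label{ground}
m_{\xi,i}\ge2(K_I^{-1})_{ii}\ge2/K_{ii}\quad\text{for }i\in I .
\end{equation}
Thus $m\ge0$ everywhere, and $m_\xi\ne0$ whenever $\nu(\{\xi\})\ne0$. By \eqref{nontriv}, $m$ is not concentrated at $o$.

Let $Y'\subset Y$ be the union of the upward rays from $o$ and from the points of $\operatorname{supp}m$. We have $Q=0$ on $Y\setminus Y'$. So, by Claim 3 and \eqref{slope}, $\|U'\|$ is constant on each open edge of the finite tree $Y'$. By Lemma \ref{lembil}, each edge carries finitely many atoms and no other mass, and their number is bounded in terms of $K$.

It remains to count the minimal points $\xi\ne o$ of $Y'$. Each of them is an atom. If $h(\xi)=0$, its mass is bounded below by \eqref{ground}. If $h(\xi)>0$, Claim 3 gives $m_\xi\cdot Km_\xi=4\,\one\cdot m_\xi$, which again bounds $|m_\xi|$ from below in terms of $K$. So $Y'$ has at most $C_K'(1+|\sigma|)$ minimal points, and a comparable number of edges. This proves the claim.

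\medskip
We regard $\mathcal V$ as a rooted tree, with $m_\xi=0$ at the vertices which are not atoms. We mark it by $o$, by $\mathcal V^+=\{\xi:h(\xi)>0\}$ and by $I_\xi=\{i:U_i(\xi)=0\}$, and we call this marked tree $\mathfrak t$. The polynomial \eqref{P} is the value of $Q$ just above $\xi$, minus the sum of its values just below $\xi$. So Claim 3 and \eqref{compl} show that $m\in Z_{\mathfrak t}$.

Integrating \eqref{slope} downwards from height $1$, we get
\begin{equation}\label{U}
U(\xi)=c+2h(\xi)\one+2h(\xi\vee o)N-\sum_{\eta\in\mathcal V}h(\xi\vee\eta)Km_\eta .
\end{equation}
With the heights kept fixed, consider the polynomial
\[
\mathcal E=\frac12\sum_\xi h(\xi)\mathcal P_\xi=\frac12\sum_{\xi,\eta}h(\xi\vee\eta)\,m_\xi\cdot Km_\eta-2\sum_\xi m_\xi\cdot\big(h(\xi)\one+h(\xi\vee o)N\big).
\]
It vanishes identically on $Z_{\mathfrak t}$. By \eqref{U}, at our point $m$ we have
\begin{equation}\label{grad}
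\partial\mathcal E/\partial m_\xi=c-U(\xi).
\end{equation}

\textbf{Claim 5.} $c\ne0$.

Multiply \eqref{grad} by $m_\xi$ and sum. Since $\mathcal E(m)=0$ and $U(\xi)\cdot m_\xi=0$, we find
\[
c\cdot\sigma=2\sum_\xi m_\xi\cdot\big(h(\xi)\one+h(\xi\vee o)N\big).
\]
Suppose that $c=0$. Since $h(\xi\vee o)>0$ for $\xi\ne o$, it follows that $N\cdot m_\xi=0$ for all $\xi\ne o$. As $N\ne0$, the set
\[
J=\{i:m_{\xi,i}=0\text{ for all }\xi\ne o\}
\]
is not empty. If $i\in J$, then $m_{o,i}=\sigma_i>0$, so $U_i(o)=0$. By \eqref{U} and \eqref{H},
\[
0=U_i(o)=\sum_{\xi\ne o}h(\xi\vee o)\sum_{j\ne i}|K_{ij}|\,m_{\xi,j}.
\]
Hence every $j$ with $K_{ij}\ne0$ belongs to $J$. By irreducibility $J=\{1,\dots,n\}$, which contradicts Claim 4.

\medskip
We can now conclude. Let $\dot m$ be tangent at $m$ to the manifold of the partition of $Z_{\mathfrak t}$ which contains $m$. Then $\dot m_{\xi,i}=0$ for $i\notin I_\xi$, so $U(\xi)\cdot\dot m_\xi=0$. Since $\mathcal E$ vanishes on that manifold, \eqref{grad} gives
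\[
c\cdot\sum_\xi\dot m_\xi=0 .
\]
By Claim 5, $m$ is a critical point of the map $m\mapsto\sum_\xi m_\xi$ on the manifold. Therefore $\sigma\in C_{\mathfrak t}$, and $\beta\in\Gamma$ by Claim 4. This contradiction proves the proposition, and with it Theorem \ref{teoA}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teoB}}]
As in \cite{ckl1}, we first move all the vortex points to the origin. By Proposition \ref{comp} the degree does not change, and now $\T$ commutes with the rotations about the origin. We identify $\rr^2\cup\{\infty\}$ with the sphere, and compose $\T$ with the convolution by a polynomial approximate identity. This approximates $\T$, uniformly on bounded sets, by equivariant maps of finite rank. By Theorem \ref{circle}, $d(\beta)$ is the degree of $I-\T$ in the space of radial functions.

In this space we let $r_0$ increase from $0$ to $1$, and then $\gamma$ decrease from $1$ to $0$. By case (B) of Proposition \ref{comp}, the fixed points remain bounded. So $d(\beta)$ is the radial degree of $I-\T^{1,0}$.

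The map $\T^{1,0}$ depends only on the restriction of $v$ to $\{r\ge1\}$. By the commutativity property of the degree, we may work in $C([1,\infty],\rr^n)$. There,
\[
\T^{1,0}(v)(r)=v(\infty)+\sigma-\mu(\rr^2)+K\mu(\rr^2)\log\frac{\sqrt{1+r^2}}{r}-K\int\log^+\frac{|y|}r\,d\mu(y).
\]
We deform the factor $K\mu(\rr^2)$ linearly to $K\sigma$. This does not change the fixed points, because the equation at $r=\infty$ reads $\mu(\rr^2)=\sigma$. Next we put $t=\log r$ and write
\[
v=K\sigma\log\frac{\sqrt{1+r^2}}r+\ell+z(t),\qquad z(\infty)=0 .
\]
Then $u+2t\one=\ell-2tb+z$, and we are left with the map
\[
(\ell,z)\mapsto\Big(\int_0^\infty e^{\ell-2tb+z}\,dt-\sigma,\ \ z+\mathcal A_\ell(z)\Big),
\]
where
\[
\mathcal A_\ell(z)(t)=K\int_t^\infty(t'-t)\,e^{\ell-2t'b+z(t')}\,dt' .
\]
By \eqref{volt}, the second component vanishes at $z_\ell=w_\ell-\ell+2tb$. For $s\in[0,1]$ consider
\[
\Big(s\int_0^\infty e^{\ell-2tb+z}\,dt+(1-s)M_b(\ell)-\sigma,\ \ z-z_\ell+s\big(\mathcal A_\ell(z)-\mathcal A_\ell(z_\ell)\big)\Big).
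\]
By Gronwall's inequality, the second component vanishes only for $z=z_\ell$. So the set of zeros does not depend on $s$, and it is compact. At $s=1$ we have the previous map. At $s=0$ we have $(M_b(\ell)-\sigma,\,z-z_\ell)$, whose degree is $\deg(M_b,\rr^n,\sigma)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teoC}}]
After symmetrisation, $K$ is the Gram matrix of the simple roots of a complex simple Lie algebra. We identify $\rr^n$ with its real Cartan subalgebra in such a way that the $i$-th simple root is $y\mapsto y_i=\langle y,Ke_i\rangle$. We choose simple root vectors $X_i^\pm$ with $[X_i^+,X_i^-]=Ke_i$. Then \eqref{lat} has the classical Lax form \cite{bog,kos}
\[
\dot{\mathcal L}=[\mathcal L,\mathcal M],\qquad\mathcal L=\dot w+\sum_ie^{w_i/2}(X_i^++X_i^-),\qquad\mathcal M=\frac12\sum_ie^{w_i/2}(X_i^+-X_i^-).
\]
Hence, along $w_\ell$, the invariant polynomials take the same values at $\mathcal L$ as at $-2b$. We set
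\[
\lambda(\ell)=e^{w_\ell(0)},\qquad\sigma^g=2K^{-1}(b-gb)\ge0\quad(g\in\W).
\]
Note that $M_b(\ell)=K^{-1}(\dot w_\ell(0)+2b)$ and $\sigma-\sigma^g=2K^{-1}(a+gb)$. By conservation of energy, $\lambda(\ell)$ and $\dot w_\ell(0)$ are bounded. By Lemma \ref{lemlat}, the map $\lambda:\rr^n\to(0,\infty)^n$ is therefore proper.

\medskip
\textbf{Claim 1.} \emph{For every $\delta>0$ there is $\lambda_0>0$ with the following property. If $\lambda_j(\ell)<\lambda_0$ for all $j$ in a set $J$, then there is $g\in\W$ such that $|M_b(\ell)_j-\sigma^g_j|<\delta$ for all $j\in J$.}

Take a sequence along which $\lambda_j\to0$ for $j\in J$, $\dot w_\ell(0)\to y$ and $\mathcal L(0)\to\mathcal L_*$. Then $\mathcal L_*$ lies in the Levi subalgebra defined by the simple roots outside $J$. Its semisimple part is conjugate, within the Levi subgroup, to an element $y'$ of the Cartan subalgebra. The elements $y$ and $y'$ have the same projection on the centre of the Levi subalgebra, that is, $(K^{-1}y)_j=(K^{-1}y')_j$ for $j\in J$. Since $y'$ has the same invariants as $-2b$, we have $y'=-2gb$ for some $g$. The claim follows by compactness.

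\medskip
We fix $\delta$ smaller than a quarter of all the numbers $|\sigma_j-\sigma_j^g|$ and of all the non-zero numbers $|\sigma_j^g-\sigma_j^{g'}|$. Then $\{\lambda<\lambda_0\one\}$ is the disjoint union of the open sets $\Omega_g$ on which each component of $M_b$ is within $\delta$ of that of $\sigma^g$. The map $\lambda:\Omega_g\to(0,\lambda_0)^n$ is proper. Let $n_g$ be its degree.

\medskip
\textbf{Claim 2.} $n_g=\det g$.

Fix $i$. By Claim 1, the set where $\lambda_j<\lambda_0$ for all $j\ne i$ splits into disjoint open pieces, labelled by the vectors $(\sigma^g_j)_{j\ne i}$. Two elements $g,g'$ give the same label exactly when $gb-g'b$ is parallel to $Ke_i$, that is, when $g'\in\{g,s_ig\}$. On each piece, $\lambda$ is a proper map into the connected set $\{\lambda>0:\lambda_j<\lambda_0\text{ for }j\ne i\}$. It is bounded, so its degree is zero. Hence $n_g+n_{s_ig}=0$.

On $\Omega_{\rm id}$, if $\delta$ is small, we have $\dot w_\ell(t)\le-b$ for $t\ge0$. So \eqref{volt} gives $w_\ell(0)=\ell+O(|\lambda(\ell)|)$. Conversely, $\ell\in\Omega_{\rm id}$ when all the components of $\ell$ are very negative. Thus $n_{\rm id}=1$, and the claim follows.

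\medskip
Now consider the equation $M_b(\ell)+A\lambda(\ell)=\sigma$ for $0\le A\le A_0$, where $A_0>|\sigma|/\lambda_0$. Its solutions are bounded. Otherwise some $\lambda_j$ would tend to zero along a sequence of solutions, and Claim 1 would give $\sigma_j=\sigma_j^g$ for some $g$. For $A=A_0$ all the solutions lie in the sets $\Omega_g$.

On $\Omega_g$ we deform $M_b$ linearly to the constant $\sigma^g$. During this deformation every solution has $\delta\le A_0\lambda_j\le\sigma_j$ for all $j$, so the solutions remain in a compact subset of $\Omega_g$. The final equation is $A_0\lambda(\ell)=\sigma-\sigma^g$. Its degree is $n_g$ if $\sigma>\sigma^g$, and zero otherwise. By Theorem \ref{teoB} and Claim 2, this proves \eqref{weyl}.

\medskip
Next we consider the polyhedron. Let $g_0$ be the longest element of $\W$, and let $\W_j$ be the subgroup generated by the $s_i$ with $i\ne j$. Recall that for $y>0$ the number $(K^{-1}(y-gy))_j$ is non-negative, and that it vanishes exactly when $g\in\W_j$. Taking $y=-g_0b$, we see that $(K^{-1}gb)_j$ is smallest exactly when $g\in\W_jg_0$. So the condition in the theorem is a system of strict linear inequalities. Taking $y=a$, we see that it holds for $b=-(1+\varepsilon)g_0a$ with $\varepsilon>0$ small.

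On the polyhedron, the sum \eqref{weyl} runs over the elements $g'g_0$ such that $g'$ lies in none of the $\W_j$. The sum of the determinants over a non-trivial reflection group is zero. By inclusion and exclusion, \eqref{weyl} therefore equals $(-1)^n\det g_0$.

Finally, let $\chi$ be the characteristic function of the cone $\{y:K^{-1}(a+y)>0\}$, and let $\mathcal D=\sum_g(\det g)\,\chi\circ g$. The sum in \eqref{weyl} is $\mathcal D(b)$. The function $\mathcal D$ is anti-invariant under $\W$, and it is constant on the cells of a finite hyperplane arrangement. An unbounded open convex set has infinite volume, so it suffices to show that $\mathcal D$ does not have compact support.

Apply to $\mathcal D$ the product of the derivatives $\partial_\alpha$ along all the positive roots $\alpha$. The product of the derivatives along the simple roots sends $\chi$ to a multiple of $\delta_{-a}$. Hence the Fourier transform of the result is a non-zero multiple of
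\[
\sum_{g\in\W}\varpi(g\zeta)\,e^{\mathrm i\langle a,g\zeta\rangle},\qquad\varpi(\zeta)=\prod_{\alpha>0\ \text{not simple}}\langle\alpha,\zeta\rangle .
\]
If $\mathcal D$ had compact support, this function would vanish on the mirror of $s_1$. On that hyperplane, only $g={\rm id}$ and $g=s_1$ produce the exponential $e^{\mathrm i\langle a,\zeta\rangle}$, and its coefficient is $2\varpi\not\equiv0$. This contradicts the linear independence of distinct exponentials over the polynomials.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{su3}}]
Let $\chi_1\ge\chi_2$ be the indicators of the conditions
\[
b_1-b_2<2a_1+a_2\qquad\text{and}\qquad b_1+2b_2<2a_1+a_2,
\]
and let $\chi_1'\ge\chi_2'$ be those obtained by exchanging the indices. Away from the four boundary lines, \eqref{weyl} reads
\[
d=1-\chi_1-\chi_1'+\chi_1\chi_2'+\chi_2\chi_1'-\chi_2\chi_2' .
\]
At least one of $\chi_1,\chi_1'$ equals $1$. Therefore $d=-\chi_1\chi_1'(1-\chi_2)(1-\chi_2')$, which is minus the indicator of \eqref{SN}. The remaining points outside $\overline{S_N}$ are covered by the local constancy of $d$.
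\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teoD}}]
Let $-2B(x,y)$ be the limit velocity of the solution of \eqref{lat} with $w(0)=x$ and $\dot w(0)=y$. Consider the map $(x,y)\mapsto(y,B(x,y))$. In the coordinates $(\ell,b')$ of Lemma \ref{lemlat} it becomes $(KM_{b'}(\ell)-2b',\,b')$. Computing its degree at $(2a,b)$ in the two systems of coordinates, and using Theorem \ref{teoB}, we obtain
\[
d(\beta)=\pm\deg\big(B(\cdot,2a),\rr^2,b\big).
\]
Conservation of energy gives
\[
2\|B(x,2a)\|^2=2\|a\|^2+e^{x_1}+e^{x_2}.
\]
So $d(\beta)=0$ if $\|b\|\le\|a\|$. If $\|b\|>\|a\|$, then up to sign $d(\beta)$ is the degree at $\phi(b)$ of the real function $\phi(B(x,2a))$ on the curve
\[
e^{x_1}+e^{x_2}=2\|b\|^2-2\|a\|^2 .
\]
It remains to show that this function tends to $\phi_1$ as $x_2\to-\infty$, and to $\phi_2$ as $x_1\to-\infty$. By symmetry we treat only the first limit. We may assume that $\phi_1,\phi_2\in(0,\theta)$, since this excludes finitely many values of $\kappa$ and $d$ is locally constant.

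Let $T=-x_2\to\infty$. Along a subsequence, $w(Th)/T$ converges locally uniformly to a Lipschitz map $U\le0$ on $[0,\infty)$, with $U(0)=(0,-1)$. By Helly's theorem the derivatives converge a.e., and
\[
U'(h)=2a-Km([0,h]),
\]
where $m_i\ge0$ is supported in $\{U_i=0\}$. Since $\int_0^\infty e^{w_i(Th)}\,dh\le C/T$, conservation of energy gives $\|U'\|=2\|b\|$ a.e. Hence Lemma \ref{lembil} applies.

In the metric $\|\cdot\|$, the set $\{U\le0\}$ is a wedge of opening $\theta$, and $Ke_i$ is normal to the wall $\{U_i=0\}$. The path starts on the first wall. Its initial velocity has the same tangential component as $2a$, namely $2\|a\|\cos\phi(a)$ directed towards the corner. So it makes with this direction the angle $\psi=\arccos(\kappa\cos\phi(a))\in(0,\frac\pi2)$. By \eqref{quad} the path never reaches the corner. At each impact it keeps its speed and its tangential velocity, so it is an ordinary billiard trajectory.

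When unfolded, this trajectory is a half-line which subtends the angle $\pi-\psi$ at the corner. Its final direction therefore makes with the first wall the angle $\operatorname{dist}(\pi-\psi,2\theta\mathbb Z)=\phi_1$. As $0<\phi_1<\theta$, both components of the final velocity are negative. For a suitable large $h$, the vector $\dot w(Th)$ tends to this velocity, and $e^{w(Th)}\to0$. By \eqref{lat}, the subsequent change of $\dot w$ then tends to zero. Thus $\phi(B(x,2a))\to\phi_1$, and the values of $d(\beta)$ follow.

For the last assertions we let $\kappa\to0$ in \eqref{phi12}. The limits of $\phi_1$ and $\phi_2$ are different unless $\operatorname{dist}(\frac\pi2,2\theta\mathbb Z)=\frac\theta2$, that is, unless $\pi/\theta$ is an odd integer. When they are different, the region contains a sector. If $\pi/\theta$ is odd, then for large $\|b\|$ the curves $\phi(b)=\phi_1$ and $\phi(b)=\phi_2$ are straight lines parallel to the bisector, on opposite sides of it. If $\pi/\theta$ is even, they are straight lines parallel to the two sides of the quadrant. This completes the proof.
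\end{proof}

\end{document}
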